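\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,stmaryrd,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\db}{\bar\partial}
\newcommand{\fq}{f^{\rm qc}}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}

\title[Relaxation and quasiconvexity for $Q$-valued functions]{Relaxation and the hierarchy of quasiconvexity conditions for multiple valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
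We compute the relaxation of integral functionals with Carath\'eodory integrands on Sobolev spaces of $Q$-valued functions. This removes the continuity in $x$ and the growth restriction in $u$ from the semicontinuity theorem of De Lellis, Focardi and Spadaro. We then prove that their quasiconvexity condition becomes strictly stronger with every additional sheet, which answers a question of De Rosa, Lei and Young. Finally, we settle Mattila's question on quadratic integrands for every $Q$ and in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Almgren \cite{Alm} introduced maps with values in the space $\cA_Q=\cA_Q(\R^n)$ of unordered $Q$-tuples in order to describe branching of area-minimizing currents. His existence theory for the Dirichlet integral was extended to quadratic energies by Mattila \cite{Mat}. De Lellis, Focardi and Spadaro \cite{DFS} then treated the functionals
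\[
F(u)=\int_\Omega f\big(x,u(x),Du(x)\big)\,dx,\qquad u\in W^{1,p}(\Omega,\cA_Q).
\]
Here $\Omega\subset\R^m$ is a bounded Lipschitz open set and $f$ is a \emph{$Q$-integrand}: a function of $(x,a,A)\in\Omega\times(\R^n)^Q\times(\R^{n\times m})^Q$ which is symmetric in the pairs $(a_i,A_i)$. Their main theorem says that, for continuous $f$ with $0\le f\le C(1+|a|^q+|A|^p)$ and suitable $q=q(m,p)$, weak lower semicontinuity of $F$ is equivalent to a multiple valued form of quasiconvexity.

In this paper we replace that theorem by a relaxation formula, valid under weaker assumptions, and we determine how the quasiconvexity condition depends on $Q$.

\subsection{Relaxation and lower semicontinuity}
Let $C_r(x):=x+[-r/2,r/2]^m$ and $C_r:=C_r(0)$. We write $\Lip_0(C_1,\cA_q)$ for the Lipschitz maps which equal $q\pt0$ on $\partial C_1$.

A pair $(a,L)$ is \emph{admissible} if $L_i=L_l$ whenever $a_i=a_l$. Group the equal entries of $a$ into blocks, of sizes $q_1,\dots,q_J$. A \emph{test map} for $a$ is a collection $\phi=(\phi^1,\dots,\phi^J)$ with $\phi^j\in\Lip_0(C_1,\cA_{q_j})$. We form $L+D\phi$ by adding the $q_j$ differentials of $\phi^j$ to the $j$-th block of $L$.

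\begin{definition}
For admissible $(a,L)$ we set
\begin{equation}\label{e:env}
\fq(x,a,L):=\inf\Big\{\int_{C_1}f\big(x,a,L+D\phi(y)\big)\,dy:\ \phi\text{ is a test map for }a\Big\}.
\end{equation}
The integrand $f(x,\cdot,\cdot)$ is \emph{quasiconvex} if it agrees with $\fq(x,\cdot,\cdot)$ on all admissible pairs.
\end{definition}

This is the notion of quasiconvexity of \cite{DFS}. As there, $u_k\weak u$ in $W^{1,p}$ means that $u_k\to u$ in $L^p$ and that $|Du_k|$ is bounded in $L^p$. For $p=1$, unlike \cite{DFS}, we also require $|Du_k|$ to be equi-integrable. This is unavoidable for integrands which are only measurable in $x$, already when $m=n=Q=1$.

\begin{theorem}\label{t:relax}
Let $1\le p<\infty$, and let $f$ be a $Q$-integrand, measurable in $x$ and continuous in $(a,A)$. Assume that for every $R$ there are $\beta_R\in L^1(\Omega)$ and a constant $c_R$ such that
\begin{equation}\label{e:growth}
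0\le f(x,a,A)\le\beta_R(x)+c_R|A|^p\qquad\text{whenever }|a|\le R.
\end{equation}
\begin{itemize}
\item[(i)] If $u_k\weak u$ in $W^{1,p}(\Omega,\cA_Q)$, then $\liminf_kF(u_k)\ge\int_\Omega\fq(x,u,Du)$.
\item[(ii)] If $F(u)<\infty$, then
\[
\inf\big\{\liminf_kF(u_k):\ u_k\weak u\big\}=\int_\Omega\fq(x,u,Du),
\]
and the infimum is unchanged if one requires $u_k=u$ near $\partial\Omega$.
\item[(iii)] $F$ is sequentially weakly lower semicontinuous in $W^{1,p}(\Omega,\cA_Q)$ if and only if $f(x,\cdot,\cdot)$ is quasiconvex for a.e.\ $x$.
\end{itemize}
\end{theorem}

Under the growth condition of \cite{DFS}, statement (ii) applies to every $u$. The single valued models are the theorems of Acerbi--Fusco \cite{AF} and Dacorogna \cite{Dac}. An envelope of the form \eqref{e:env} was studied by De Gennaro and De Rosa \cite{DD}, who proved, for certain integrands depending only on the gradient, that it defines a lower semicontinuous energy.

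\subsection{The number of sheets}
A continuous $\psi:\R^{n\times m}\to\R$ is \emph{$Q$-quasiconvex} if
\begin{equation}\label{e:Qqc}
\int_{\R^m}\sum_{i=1}^Q\big(\psi(A+D\phi_i)-\psi(A)\big)\ge0
\end{equation}
for every $A\in\R^{n\times m}$ and every compactly supported $\phi\in\Lip(\R^m,\cA_Q)$. By adding zero sheets, this implies $q$-quasiconvexity for $q\le Q$. Hence it holds exactly when the $Q$-integrand $\sum_i\psi(A_i)$ is quasiconvex.

Polyconvex functions are $Q$-quasiconvex for all $Q$ by \cite{DFS}. De Rosa, Lei and Young \cite{DLY} proved the converse for $\psi\ge0$; see \cite{Les} for a uniform version. They asked whether some fixed $Q$ already forces polyconvexity, and expected a negative answer \cite[Remark 1.14]{DLY}. Non-polyconvex $Q$-integrands with semicontinuous energies were built in \cite{DD}. These are not known to be continuous, quasiconvex, or of the form $\sum_i\psi(A_i)$, and the question is recorded there as open. We prove that no two of the conditions \eqref{e:Qqc} coincide.

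\begin{theorem}\label{t:strict}
Let $m,n\ge2$, $Q\ge1$ and $p=2+2/Q$. There is $\psi\in C^2(\R^{n\times m})$, with $C^{-1}|X|^p\le\psi(X)\le C(1+|X|^p)$, which is $Q$-quasiconvex but not $(Q+1)$-quasiconvex. In particular, $\psi$ is not polyconvex.
\end{theorem}

Thus $\int\sum_i\psi(Du_i)$ is weakly lower semicontinuous on $q$-valued maps if and only if $q\le Q$. For $q=Q+1$, the envelope \eqref{e:env} equals the integrand unless all the $a_i$ coincide, so it is discontinuous. The range of dimensions is optimal, because quasiconvex functions are convex when $\min\{m,n\}=1$.

Theorem \ref{t:strict} rests on a Calder\'on--Zygmund inequality which detects the number of sheets. Put $p_Q:=2Q/(Q-1)$, with $p_1=\infty$, and $|\db u|^2:=\sum_i|\db u_i|^2$.

\begin{theorem}\label{t:CZ}
If $2\le p<p_Q$, then every compactly supported $u\in\Lip(\C,\cA_Q(\C))$ satisfies
\[
\int|Du|^p\le C(p,Q)\int|\db u|^p.
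\]
For $Q\ge2$ and $p=p_Q$ there is no such inequality.
\end{theorem}

The exponent $p_Q$ is the integrability threshold found by Spadaro \cite{Spa} for gradients of planar Dir-minimizers.

\subsection{Quadratic integrands}
A $Q$-quasiconvex quadratic form $\psi$ is called \emph{$Q$-semielliptic}. It is \emph{$Q$-elliptic} if $\psi-c|\cdot|^2$ is $Q$-semielliptic for some $c>0$. Mattila asked whether these conditions reduce to the case $Q=1$. In \cite{DFS} this is proved for $\min\{m,n\}\le2$, where $1$-semielliptic forms are polyconvex \cite{Te}. For $m,n\ge3$, the results of \cite{DLY} and \cite{Te} imply a negative answer for all sufficiently large $Q$, with an unspecified threshold (see Remark \ref{r:last}).

\begin{theorem}\label{t:quad}
Let $m,n\ge3$.
\begin{itemize}
\item[(i)] There is a $1$-elliptic quadratic form on $\R^{n\times m}$ which is not $2$-semielliptic.
\item[(ii)] For every $Q$ there is a $Q$-elliptic quadratic form on $\R^{n\times m}$ which is not polyconvex.
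\end{itemize}
\end{theorem}

Consequently, Mattila's question has a positive answer if and only if $Q=1$ or $\min\{m,n\}\le2$.

Section \ref{s:prel} contains notation and two lemmas. Theorem \ref{t:relax} is proved in Section \ref{s:relax}, Theorems \ref{t:strict} and \ref{t:CZ} in Section \ref{s:strict}, and Theorem \ref{t:quad} in Section \ref{s:quad}. A stopping time lemma used in the last two sections is proved in the appendix.

\section{$Q$-valued functions}\label{s:prel}

\subsection{Notation and known facts}
We use the calculus of \cite{DS}. The metric of $\cA_Q$ is $\cG$, and $|u|^2=\sum_i|u_i|^2$, $|Du|^2=\sum_i|Du_i|^2$. Multiplication by scalar functions and addition of single valued maps act on each sheet. Cubes are parallel to the axes, and $\lambda S$ is the concentric dilation of the cube $S$.

By \cite[Theorems 1.7, 2.1 and Corollary 2.2]{DS} there are Lipschitz maps $\xi:\cA_Q\to\R^\ell$ and $\rho:\R^\ell\to\cA_Q$ such that $\rho\circ\xi={\rm id}$, $\Lip(\xi)\le1$, and $|\xi(T')-\xi(T)|=\cG(T',T)$ for $T'$ close to any given $T$. A map $u$ is Sobolev if and only if $\xi\circ u$ is, and then
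\begin{equation}\label{e:iso}
|D(\xi\circ u)|=|Du|\quad\text{a.e.}
\end{equation}
We also use the following facts from \cite{DFS}.
\begin{itemize}
\item[(F1)] If $u\in W^{1,p}$, then for a.e.\ $x_0$ the pair $(u(x_0),Du(x_0))$ is admissible, and the map $T_{x_0}u(x):=\sum_i\pt{u_i(x_0)+Du_i(x_0)(x-x_0)}$ satisfies $\fint_{C_r(x_0)}\cG(u,T_{x_0}u)^p=o(r^p)$.
\item[(F2)] If $u_k\weak u$ in $W^{1,p}$, then along a subsequence there are Lipschitz maps $v_k\weak u$ such that $|\{v_k\ne u_k\}|\to0$ and $|Dv_k|^p$ is equi-integrable.
\item[(F3)] If $u\in\Lip(\R^m,\cA_Q)$ is constant outside a ball, then $\int\sum_iM(Du_i)=0$ for every minor $M$ of order at least one. Moreover, polyconvex (in particular, convex) $Q$-integrands are quasiconvex.
\end{itemize}
For $p=1$, with our convention, (F2) follows by applying the Lusin-type Lipschitz approximation to each $\xi\circ u_k$ and composing with $\rho$.

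\begin{remark}\label{r:dim}
Let $\psi$ be continuous and positively homogeneous of degree $p>0$ on $\R^{k\times k}$. Let $m,n\ge k$, and let $X'$ be the upper left $k\times k$ block of $X\in\R^{n\times m}$. Then $X\mapsto\psi(X')$ is $Q$-quasiconvex if $\psi$ is, by Fubini's theorem. If $\psi$ violates \eqref{e:Qqc} at $A=0$, so does $\psi(X')$: add zero components to $\phi$ and multiply it by a nonnegative bump function of the remaining variables.
\end{remark}

\subsection{Gluing}
The next lemma changes $u$ only where it is already close to $v$. This is the reason why no growth condition in $a$ is needed.

\begin{lemma}\label{l:glue}
Let $S$ be a cube, $d:={\rm dist}(\cdot,\partial S)$, $\Lambda>0$ and $u,v\in W^{1,p}(S,\cA_Q)$. There is $w\in W^{1,p}(S,\cA_Q)$, Lipschitz if $u$ and $v$ are, such that, with $c=c(m,n,Q)$,
\begin{itemize}
\item[(a)] $w=v$ where $\cG(u,v)\le\Lambda d$, and $w=u$ where $\cG(u,v)\ge c\Lambda d$;
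\item[(b)] $\cG(w,u)\le c\Lambda d$ and $|Dw|\le c(|Du|+|Dv|+\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi(t):=\min\{1,(2-t)_+\}$. The map $\Psi(Y,t):=\chi(|Y|/t)Y$, with $\Psi(Y,0):=0$, is Lipschitz on $\R^\ell\times[0,\infty)$ and satisfies $|\Psi(Y,t)|\le t$. It equals $Y$ for $|Y|\le t$ and $0$ for $|Y|\ge2t$. Take $w:=\rho\big(\xi(u)+\Psi(\xi(v)-\xi(u),\Lambda d)\big)$.
\end{proof}

\subsection{Sheets escaping to infinity}

\begin{lemma}\label{l:centre}
Let $S$ be a cube, $s>1$, and let $u_k\in\Lip(S,\cA_Q)$ have $|Du_k|$ bounded in $L^s$. Along a subsequence there are Lipschitz maps $v_k$, weakly convergent in $W^{1,s}$, such that $|Dv_k|\le c|Du_k|$, and $Dv_k=Du_k$ as unordered tuples outside sets of measure tending to $0$. If the $u_k$ have uniformly bounded oscillation, we can take $v_k$ uniformly bounded and $Dv_k=Du_k$ a.e.
\end{lemma}

\begin{proof}
Let $T_k:=\rho(\fint_S\xi(u_k))$. By Poincar\'e's inequality, $\cG(u_k,T_k)$ is bounded in $L^s$. Along a subsequence, the points of $T_k$ form clusters of bounded diameter whose mutual distances exceed some $d_k\to\infty$.

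Project $\xi(u_k)$ onto the ball of radius $\sqrt{d_k}$ about $\xi(T_k)$ and apply $\rho$. This changes $u_k$ on a set of measure $o(1)$. If the oscillations are bounded, it changes nothing for large $k$. The new map stays within $c\sqrt{d_k}$ of $T_k$, so it is a sum of Lipschitz pieces, one for each cluster. Subtract from each piece a point of its cluster, and let $v_k$ be the sum of the resulting pieces. Then $|v_k|\le c\,\cG(u_k,T_k)+C$, and Rellich's theorem gives the convergence.
\end{proof}

\section{Relaxation and lower semicontinuity}\label{s:relax}

In this section we prove Theorem \ref{t:relax}. Let $f_N$ be defined as in \eqref{e:env}, with the restriction $\Lip(\phi^j)\le N$. Then $f\ge f_N\downarrow\fq$.

For fixed $N$ and fixed blocks, the integral in \eqref{e:env} depends on $\phi$ only through the distribution of $D\phi$. These distributions are probability measures on a fixed compact set, so they form a weak$^*$ separable family. The infimum may therefore be restricted to countably many $\phi$, independent of $(x,a,L)$. Hence $f_N(\cdot,u,Du)$ and $\fq(\cdot,u,Du)$ are measurable.

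For each compact set $K$ of pairs $(a,A)$, the map $x\mapsto f(x,\cdot,\cdot)$ is Bochner integrable with values in $C(K)$. By Lebesgue's theorem, a.e.\ $x_0$ satisfies
\begin{equation}\label{e:leb}
\lim_{r\to0}\fint_{C_r(x_0)}\sup_K|f(x,\cdot,\cdot)-f(x_0,\cdot,\cdot)|\,dx=0\quad\text{for every compact }K.
\end{equation}
Given $u$, we call $x_0$ \emph{regular} if \eqref{e:leb} and (F1) hold, and if $f(x_0,\cdot,\cdot)$ is continuous and satisfies \eqref{e:growth} with $\beta_R(x_0)<\infty$ for all integers $R$. At such a point we write $(a,L):=(u(x_0),Du(x_0))$ and $T:=T_{x_0}u$.

\subsection{The lower bound}
As in \cite{DFS}, we use the blow-up method of Fonseca and M\"uller \cite{FM}. We may assume that $F(u_k)$ has a finite limit. Take $v_k$ from (F2), and a superlinear $\Phi\geq0$ with $\sup_k\int\Phi(|Dv_k|^p)<\infty$. Along a subsequence, $f(x,u_k,Du_k)\,dx$ and $\Phi(|Dv_k|^p)\,dx$ converge weakly$^*$ to measures $\mu$ and $\nu$ on $\Omega$. Since $\mu(\Omega)\le\lim_kF(u_k)$, it suffices to show that
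\begin{equation}\label{e:dens}
\fq(x_0,a,L)\le\frac{d\mu}{dx}(x_0)
\end{equation}
at each regular point where $\mu$ and $\nu$ have finite densities.

Choose $r_l\downarrow0$ so that $\mu+\nu$ does not charge the boundary of $S_l:=C_{r_l}(x_0)$. Passing to a sufficiently fast subsequence, now indexed by $l$, we obtain
\begin{gather}
\fint_{S_l}f(x,u_l,Du_l)\to\frac{d\mu}{dx}(x_0),\qquad\sup_l\fint_{S_l}\Phi(|Dv_l|^p)<\infty,\label{e:b1}\\
|\{u_l\ne v_l\}|=o(r_l^m),\qquad\fint_{S_l}\cG(v_l,T)^p=o(r_l^p).\label{e:b2}
\end{gather}
Apply Lemma \ref{l:glue} on $S_l$ to the pair $(T,v_l)$, with $\Lambda=1$. This gives Lipschitz maps $w_l$ with $\cG(w_l,T)\le cd$ and $|Dw_l|\le C(1+|Dv_l|)$. For every $\delta>0$,
\begin{equation}\label{e:incl}
\{\cG(v_l,T)>d\}\subset\{d<\delta r_l\}\cup\{\cG(v_l,T)>\delta r_l\}.
\end{equation}
Therefore \eqref{e:b2} gives $|\{w_l\ne u_l\}|=o(r_l^m)$.

For large $l$, the map $w_l$ splits into Lipschitz pieces, one near each block of $a$. On $\partial S_l$, each piece coincides with the corresponding affine piece of $T$. Subtracting these affine maps and rescaling produces a test map for $a$. Hence, with the sheets ordered by blocks,
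\begin{equation}\label{e:b3}
\fq(x_0,a,L)\le\fint_{S_l}f(x_0,a,Dw_l).
\end{equation}
Let $E_{l,t}:=S_l\cap\{w_l=u_l,\ |Dw_l|\le t\}$. By \eqref{e:b1}, the functions $|Dw_l|^p$ are equi-integrable after rescaling $S_l$ to $C_1$. So \eqref{e:growth} gives
\[
\lim_{t\to\infty}\limsup_l\ r_l^{-m}\int_{S_l\setminus E_{l,t}}f(x_0,a,Dw_l)=0.
\]
On $E_{l,t}$ we have $(w_l,Dw_l)=(u_l,Du_l)$ a.e., and $w_l\to a$ uniformly. For fixed $t$, the continuity of $f(x_0,\cdot,\cdot)$, \eqref{e:leb} and $f\ge0$ yield
\[
r_l^{-m}\int_{E_{l,t}}f(x_0,a,Dw_l)\le\fint_{S_l}f(x,u_l,Du_l)+o(1).
\]
Together with \eqref{e:b1} and \eqref{e:b3}, this proves \eqref{e:dens}, and hence (i).

\subsection{The upper bound}
Let $F(u)<\infty$ and $\eps>0$. By dominated convergence we can fix $N$ with $\int f_N(x,u,Du)\le\int\fq(x,u,Du)+\eps$. Let $x_0$ be a regular point which is a Lebesgue point of $f(\cdot,u,Du)$, $f_N(\cdot,u,Du)$, $|Du|$, $|Du|^p$ and all $\beta_R$ with integer $R$.

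Choose $\phi$ attaining $f_N(x_0,a,L)$ up to $\eps$. Define $z_r$ on $C_r(x_0)$ by adding $r\phi^j((x-x_0)/r)$ to the $j$-th affine piece of $T$. Then $\cG(z_r,T)\le QNd$, and \eqref{e:leb} gives
\[
\lim_{r\to0}\fint_{C_r(x_0)}f(x,z_r,Dz_r)\le f_N(x_0,a,L)+\eps.
\]
Let $w_r$ be given by Lemma \ref{l:glue} for the pair $(u,z_r)$, with $\Lambda=QN+1$. Then $w_r=z_r$ outside $E_r:=\{\cG(u,T)>d\}$. By (F1) and the argument in \eqref{e:incl}, $|E_r|=o(r^m)$.

At each point, either $w_r=u$ or $\cG(w_r,z_r)\le2c\Lambda r$. So, for an integer $R>|a|$ and small $r$,
\[
f(x,w_r,Dw_r)\le f(x,u,Du)+\beta_R(x)+C(1+|Du|^p)\quad\text{a.e.}
\]
As $x_0$ is a Lebesgue point of the right hand side, its integral over $E_r$ is $o(r^m)$. Thus, for all small $r$,
\begin{gather}
\int_{C_r(x_0)}f(x,w_r,Dw_r)\le\int_{C_r(x_0)}\big(f_N(x,u,Du)+2\eps\big),\label{e:u1}\\
\cG(w_r,u)\le c\Lambda d,\qquad|Dw_r|\le C'\Big(1+|Du|+\fint_{C_r(x_0)}|Du|\Big),\label{e:u2}
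\end{gather}
where $C'$ depends only on $m,n,Q,N$.

By Vitali's theorem there are finitely many disjoint such cubes in $\Omega$, of side less than $1/k$, outside which the integral of $f(x,u,Du)$ is less than $\eps$. Let $u_k$ equal the corresponding $w_r$ on each cube and $u$ elsewhere. By Jensen's inequality, the piecewise averages of $|Du|$ are bounded in $L^p$ and equi-integrable. Hence \eqref{e:u2} gives $u_k\weak u$, while \eqref{e:u1} gives
\[
F(u_k)\le\int_\Omega\fq(x,u,Du)+2\eps(1+|\Omega|).
\]
This proves (ii).

\subsection{The characterization}
Quasiconvexity implies semicontinuity by (i). Conversely, let $F$ be lower semicontinuous. By (ii) and $\fq\le f$, we have $f(x,u,Du)=\fq(x,u,Du)$ a.e.\ for each Lipschitz $u$.

Apply this to the countably many maps $\sum_jq_j\pt{a^j+L^jx}$ with rational coefficients. For $x$ outside one null set, we find that $f(x,\cdot,\cdot)=\fq(x,\cdot,\cdot)$ on a dense subset of the admissible pairs with any prescribed blocks. For fixed $\phi$, the inequality $f(x,a,L)\le\int_{C_1}f(x,a,L+D\phi)$ is preserved under limits in $(a,L)$. So it holds for all these pairs, and (iii) follows.\qed

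\section{The number of sheets}\label{s:strict}

We identify $\R^2$ with $\C$ and write $X\in\R^{2\times2}$ as $z\mapsto X^+z+X^-\bar z$. Since $|X|^2=2\det X+4|X^-|^2$, (F3) gives
\begin{equation}\label{e:L2}
\int|Dv|^2=4\int|\db v|^2
\end{equation}
for every $v\in\Lip(\C,\cA_Q(\C))$ which is constant outside a ball.

\subsection{Almost holomorphic maps}

\begin{lemma}\label{l:holo}
Let $t>2$. Let $u_k\in\Lip(C_3,\cA_Q(\C))$ have $|Du_k|$ bounded in $L^2$ and $|\db u_k|\to0$ in $L^t$. Then a subsequence of $|Du_k|$ converges in $L^2(C_2)$, and the limit belongs to $L^p(C_2)$ for all $p<p_Q$.
\end{lemma}

\begin{proof}
\emph{Step 1: uniform convergence.} Let $B_r\subset B_{2r}\subset C_3$ be concentric discs. Let $Y$ be the mean of $\xi(u_k)$ on $B_{2r}\setminus B_r$, and let $\eta\in C_c^\infty(B_{2r})$ be a standard cutoff equal to $1$ on $B_r$. Apply \eqref{e:L2} to $\rho(Y+\eta(\xi(u_k)-Y))$. Poincar\'e's inequality on the annulus gives
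\[
\int_{B_r}|Du_k|^2\le4\int_{B_r}|\db u_k|^2+C\int_{B_{2r}\setminus B_r}|Du_k|^2.
\]
Filling the hole, we get $\int_{B_r}|Du_k|^2\le\frac C{C+1}\int_{B_{2r}}|Du_k|^2+C'r^{2-4/t}$. By iteration, $\int_{B_r}|Du_k|^2\le Cr^{2\alpha}$ for some $\alpha>0$, uniformly in $k$ and for centres in compact subsets of the interior of $C_3$.

By Morrey's lemma the $u_k$ are uniformly H\"older continuous on $C_{5/2}$. Lemma \ref{l:centre} makes them uniformly bounded there without changing their differentials, so the H\"older bound persists. We may thus assume that $u_k\to h$ uniformly and weakly in $W^{1,2}$ on the interior $U$ of $C_{5/2}$.

\emph{Step 2: the limit.} For each $l\ge1$ we have $|\db\sum_i(u_k)_i^l|\le C|\db u_k|$. Hence the power sums $\sum_ih_i^l$ are holomorphic in $U$, and the values of $h$ are the roots of a monic polynomial of degree $Q$ with holomorphic coefficients.

By Puiseux's theorem, near any $z_0\in U$ the map $h$ is a sum of terms $\sum_{w^q=z-z_0}\pt{\gamma(w)}$, with $\gamma$ holomorphic and $q\le Q$. Thus $|Dh|\le C|z-z_0|^{1/Q-1}$ near $z_0$, and $|Dh|\in L^p_{\rm loc}(U)$ for $p<p_Q$. Moreover,
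\begin{equation}\label{e:lap}
\Delta|h|^2=2|Dh|^2
\end{equation}
outside a discrete set. Since $|h|^2\in W^{1,2}$ and points have zero capacity, \eqref{e:lap} holds in $U$ in the sense of distributions.

\emph{Step 3: convergence of the energies.} For real $\eta\in C^\infty_c(U)$,
\begin{align*}
|D(\eta u_k)|^2&=\eta^2|Du_k|^2+\tfrac12D(\eta^2)\cdot D|u_k|^2+|D\eta|^2|u_k|^2,\\
4|\db(\eta u_k)|^2&=|D\eta|^2|u_k|^2+O\big(|\db u_k|+|\db u_k|^2\big).
\end{align*}
So \eqref{e:L2} and \eqref{e:lap} imply
\[
\lim_k\int\eta^2|Du_k|^2=\frac12\int\Delta(\eta^2)\,|h|^2=\int\eta^2|Dh|^2.
\]
By \eqref{e:iso}, the weak convergence of $\eta D(\xi\circ u_k)$ to $\eta D(\xi\circ h)$ in $L^2$ is therefore strong. Taking $\eta=1$ on $C_2$, we get $|Du_k|\to|Dh|$ in $L^2(C_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:CZ}}
The case $p=2$ is \eqref{e:L2}. Let $2<p<p_Q$, $\tau:=p/2$ and $1<s<\tau$. We claim that there is $N$ such that, for every $u$, the hypothesis of Lemma \ref{l:stop} holds with
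\[
g=|Du|^2,\qquad b=N|\db u|^2,\qquad K_1=N.
\]
The conclusion of that lemma is then the required inequality.

Suppose the claim fails for every large integer $N$. After rescaling domain and target, we find maps $u_N$ with $\fint_{C_3}|Du_N|^2=1$ and $|\db u_N|\to0$ in $L^{2s}(C_3)$, such that
\[
K^{\tau-1}\int_{C_2}(|Du_N|^2-K)_+>\theta_0\qquad\text{for all }K\in[K_0,N].
\]
By Lemma \ref{l:holo}, a subsequence of $|Du_N|^2$ converges in $L^1(C_2)$ to some $g_\infty\in L^\tau(C_2)$. For every $K\ge K_0$ we obtain
\[
\theta_0\le K^{\tau-1}\int_{C_2}(g_\infty-K)_+\le\int_{\{g_\infty>K\}}g_\infty^\tau,
\]
which is false for large $K$.

For the last assertion, let $Q\ge2$. Take smooth $\chi_\eps:[0,\infty)\to[0,1]$, equal to $1$ on $[\eps,1]$ and to $0$ outside $[\eps/2,2]$, with $|\chi_\eps'(r)|\le C/r$. Set
\begin{equation}\label{e:root}
u^{Q,\eps}(z):=\sum_{w^Q=z}\pt{\chi_\eps(|z|)\,w}.
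\end{equation}
This map is Lipschitz, has compact support, and satisfies $|Du^{Q,\eps}|^{p_Q}\le C|z|^{-2}$. So the integral of $|Du^{Q,\eps}|^{p_Q}$ outside the annulus $\{\eps<|z|<1\}$ is bounded as $\eps\to0$. On the annulus the sheets are holomorphic, and the integral equals $c\log(1/\eps)$ with $c>0$.\qed

\subsection{Proof of Theorem \ref{t:strict}}
Observe that $p=p_{Q+1}<p_Q$ and $2<p\le4$. In the spirit of \cite{AD,IK}, we use the $L^p$ inequality to perturb a degenerate convex function. On $\R^{2\times2}$ define
\[
H(X):=32|X|^{p-2}|X^-|^2-|X|^p,\qquad W(X):=|X^-|^p,\qquad\psi_0:=\Lambda W+H.
\]
These functions are $C^2$ and $p$-homogeneous. We first show that $\psi_0$ is $Q$-quasiconvex for large $\Lambda$. By homogeneity and continuity, it is enough to check \eqref{e:Qqc} for $|A|=1$.

Write $R_H(A,X):=H(A+X)-H(A)-DH(A)X$, and similarly for $W$. If $|A|=1$ and $A^-=0$, then
\[
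\tfrac12D^2H(A)[X,X]\ge32|X^-|^2-\tfrac{p(p-1)}2|X|^2\ge32|X^-|^2-6|X|^2.
\]
By continuity of $D^2H$ there is $\delta>0$ such that $R_H(A,X)\ge32|X^-|^2-8|X|^2$ whenever $|A|=1$, $|A^-|\le\delta$ and $|X|\le\delta$. If instead $|A^-|>\delta$ or $|X|>\delta$, we use
\[
|R_H(A,X)|\le C(|X|^2+|X|^p),\qquad|X|^2\le\delta^{2-p}\big(|A^-|^{p-2}|X|^2+|X|^p\big).
\]
Hence, for all $|A|=1$ and all $X$,
\begin{equation}\label{e:RH}
R_H(A,X)\ge32|X^-|^2-8|X|^2-C\big(|A^-|^{p-2}|X|^2+|X|^p\big).
\end{equation}
The standard convexity inequality for $|\cdot|^p$, $p\ge2$, gives
\begin{equation}\label{e:RW}
R_W(A,X)\ge c\big(|A^-|^{p-2}|X^-|^2+|X^-|^p\big).
\end{equation}

Now put $X=D\phi_i$, sum over $i$ and integrate. The linear terms vanish by (F3), and the first two terms on the right of \eqref{e:RH} cancel by \eqref{e:L2}. Apply \eqref{e:L2} and Theorem \ref{t:CZ} to the right hand side of \eqref{e:RW}. We get
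\[
\int\sum_i\big(\psi_0(A+D\phi_i)-\psi_0(A)\big)\ge(c'\Lambda-C)\int\sum_i\big(|A^-|^{p-2}|D\phi_i|^2+|D\phi_i|^p\big),
\]
with $c'>0$ and $C$ depending only on $Q$. We fix $\Lambda\ge C/c'$.

On the other hand, $\psi_0(X)=-|X|^p$ when $X^-=0$. Since $p=p_{Q+1}$, the maps \eqref{e:root} give
\[
\int\sum_{i=1}^{Q+1}\psi_0\big(Du_i^{Q+1,\eps}\big)\le C-c\log(1/\eps)<0
\]
for small $\eps$. By Remark \ref{r:dim}, $\psi_0(X')$ is $Q$-quasiconvex on $\R^{n\times m}$, and it violates \eqref{e:Qqc} at $A=0$ for some $(Q+1)$-valued $\phi$. Choose $R>2\|D\phi\|_\infty$ and set
\[
\psi(X):=\psi_0(X')+(2|X|-R)_+^p+R^p+\kappa|X|^p.
\]
The added terms are convex and $C^2$, so $\psi$ is $Q$-quasiconvex. Since $\psi_0(X')\ge-|X|^p$, we have $\psi\ge\kappa|X|^p$. For small $\kappa>0$, the same $\phi$ shows that $\psi$ is not $(Q+1)$-quasiconvex.\qed

\section{Quadratic integrands}\label{s:quad}

\subsection{Two sheets: proof of Theorem \ref{t:quad}(i)}
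We use the form of Choi and Lam \cite{CL} on $\R^{3\times3}$,
\[
\psi(X):=2(X_{11}^2+X_{22}^2+X_{33}^2)-({\rm tr}\,X)^2+X_{12}^2+X_{23}^2+X_{31}^2.
\]
With indices modulo $3$, we have $\psi(a\otimes\zeta)=\sum_ia_i^2(2\zeta_i^2+\zeta_{i+1}^2)-(a\cdot\zeta)^2$. We recall why this is nonnegative. By continuity assume all $\zeta_i\ne0$, and put $t_i:=\zeta_{i+1}^2/\zeta_i^2$. By Cauchy--Schwarz it suffices that $\sum_i(2+t_i)^{-1}\le1$. As $t_1t_2t_3=1$, this reduces to $t_1t_2+t_2t_3+t_3t_1\ge3$, the arithmetic-geometric mean inequality. By Plancherel's theorem, $\psi$ is $1$-semielliptic.

Let $\sigma$ range over the four vectors $(\pm1,\pm1,1)$. Then
\[
\psi(\sigma\otimes\sigma)=\psi(e_2\otimes e_1)=0,\qquad\frac14\sum_\sigma\sigma_1\sigma_2\,\sigma\otimes\sigma-e_2\otimes e_1=e_1\otimes e_2.
\]
Take a smooth $1$-periodic function $\gamma$ with $\gamma(t)=t$ near $0$, and define the periodic map
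\[
v(x):=\frac14\sum_\sigma\sigma_1\sigma_2\,\gamma(\sigma\cdot x)\,\sigma-\gamma(x_1)\,e_2.
\]
The five functions $\gamma'(\sigma\cdot x)$ and $\gamma'(x_1)$ have disjoint Fourier spectra, so they are orthogonal in $L^2(C_1)$. Therefore $\int_{C_1}\psi(Dv)=0$. Moreover, $v(x)=x_2e_1$ in a small ball $B$ about the origin.

The two sheets of $\pt v+\pt0$ cross along $B\cap\{x_2=0\}$, and we reconnect them there. Take $0\le\eta\in C_c^\infty(B)$ with $\eta(0)>0$. Set $w_t:=\pt v+\pt0$ in $C_1\setminus B$, and
\[
w_t:=\pt{(\max\{x_2,0\}+t\eta)\,e_1}+\pt{\min\{x_2,0\}\,e_1}\quad\text{in }B.
\]
This map is Lipschitz, and $w_0=\pt v+\pt0$ everywhere. Since $\psi(e_1\otimes\zeta)=\zeta_1^2+\zeta_2^2$,
\[
\int_{C_1}\sum_i\psi\big(D(w_t)_i\big)=2t\int_{\{x_2>0\}}\partial_2\eta+O(t^2)=-2t\int_{\{x_2=0\}}\eta+O(t^2).
\]
Fix $t>0$ for which this is negative, and extend $w_t$ periodically. Multiply it by a cutoff with bounded gradient, equal to $1$ on $C_R$ and to $0$ outside $C_{R+2}$. The resulting compactly supported map has energy $-cR^3+O(R^2)$, which is negative for large $R$.

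By Remark \ref{r:dim}, for small $\kappa>0$ the form $\psi(X')+\kappa|X|^2$ on $\R^{n\times m}$ is $1$-elliptic and not $2$-semielliptic.\qed

\subsection{An inequality of Korn type}
Let $m=n=3$. We use the pentagonal configuration of \cite{UPB}. For $j\in\mathbb Z/5\mathbb Z$, let $a_j$ be the unit vector in the direction of
\[
\Big(\cos\tfrac{2\pi j}5,\ \sin\tfrac{2\pi j}5,\ \sqrt{\cos\tfrac\pi5}\Big),
\]
and let $\zeta_j:=a_{2j}$. Any three of the $a_j$ are independent, and so are any three of the $\zeta_j$. Since $a_j\perp a_{j\pm2}$, the five matrices $a_j\otimes\zeta_j$ are orthonormal. Let $P$ be the orthogonal projection onto their span; it acts on tuples entrywise. Its kernel contains no rank-one matrix, because for $a,\zeta\ne0$ the product $(a_j\cdot a)(\zeta_j\cdot\zeta)$ vanishes for at most four $j$.

\begin{propos}\label{p:korn}
For every $Q$ there is $c_Q>0$ such that $\int|PDu|^2\ge c_Q\int|Du|^2$ for all compactly supported $u\in\Lip(\R^3,\cA_Q(\R^3))$.
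\end{propos}

Throughout the proof $s:=3/2$. We begin with exact solutions.

\begin{lemma}\label{l:poly}
Let $S$ be an open cube, $h\in W^{1,s}(S,\cA_Q)$ and $PDh=0$. Then $h=\sum_i\pt{h_i}$, where the $h_i$ are polynomials of degree at most $2$ with $PDh_i=0$.
\end{lemma}

\begin{proof}
The equation says that $\partial_{\zeta_j}(a_j\cdot h_i)=0$ for all $i,j$.

Let first $Q=1$. Then $\partial_{\zeta_j}\partial_{\zeta_k}\partial_{\zeta_l}h=0$ for distinct $j,k,l$, because $a_j,a_k,a_l$ form a basis. The symbols of these ten operators are linearly independent, as one sees by evaluating them at the ten vectors $\zeta_j\times\zeta_k$. They therefore span all cubic forms, and $D^3h=0$.

A nonzero single valued solution cannot vanish on a piece of smooth surface. Indeed, at a point of the surface at least three $\zeta_j$ are transversal to it, so three components $a_j\cdot h$ would vanish in an open set. Its zero set is thus algebraic of dimension at most $1$, and does not disconnect $S$.

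For general $Q$ we first show that $h$ is locally Lipschitz. The numbers $a_j\cdot h_i$, $i=1,\dots,Q$, arranged in increasing order, are ordinary Sobolev functions which are constant in the direction $\zeta_j$. Hence $G_j:=(\sum_i|D(a_j\cdot h_i)|^2)^{1/2}$ is also constant in that direction. Moreover $G_j\le|Dh|$, and $|Dh|$ is bounded by a constant times the sum of any three of the $G_l$. Let $I_j$ denote averaging over the segment $x+[-\delta,\delta]\zeta_j$. At distance more than $3\delta$ from $\partial S$ we get, a.e.,
\[
G_j=I_jG_j\le C\sum_{k\ne j}I_jI_kG_k\le C\sum_{k\ne j}\ \sum_{l\ne j,k}I_jI_kI_lG_l\le C\delta^{-3}\|Dh\|_{L^1(S)}.
\]

Now argue by induction on $Q$. The average $Q^{-1}\sum_ih_i$ is a single valued solution, so we may subtract it. If $h\not\equiv Q\pt0$, let $U$ be a component of $\{h\ne Q\pt0\}$. Near each point of $U$ the map $h$ splits into maps with fewer values, so it is given by an unordered tuple of polynomial solutions. Such a tuple is determined by its values on any open set. Hence one tuple $(h_i)$ represents $h$ in all of $U$, and we may assume $h_1\not\equiv0$.

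By continuity, $S\cap\partial U$ is contained in $Z:=\{h_1=0\}$. Since $S\setminus Z$ is connected and dense, $U$ contains it, and $h=\sum_i\pt{h_i}$ in $S$.
\end{proof}

\begin{lemma}\label{l:strong}
Let $S$ be an open cube, $u_k\weak h$ in $W^{1,s}(S,\cA_Q)$ and $|PDu_k|\to0$ in $L^1$. Then $PDh=0$, and for every $K\ge0$
\begin{equation}\label{e:strong}
\limsup_k\int_S(|Du_k|-K)_+\le\int_S(|Dh|-K)_+.
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{t:relax}, applied to the convex integrand $|PA|$, gives $PDh=0$. Consider the following statement.
\begin{itemize}
\item[$(Y_q)$] For every $\theta>0$ there is $\kappa$ such that all $\phi\in\Lip_0(C_1,\cA_q)$ satisfy
\[
\int|D\phi|\le\theta+\theta\int|D\phi|^s+\kappa\int|PD\phi|.
\]
\end{itemize}

\emph{Step 1: if $(Y_q)$ holds for all $q\le q_0$, and the multiplicities of $h(x)$ are at most $q_0$ for a.e.\ $x$, then \eqref{e:strong} holds.} Given $\theta$, take $\kappa$ valid for all $q\le q_0$ and put
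\[
f(A):=Q\kappa|PA|+2Q\theta|A|^s-(|A|-K)_++c,
\]
with $c$ so large that $f\ge0$. Let $(a,L)$ be admissible, with $PL=0$ and blocks of size at most $q_0$. Every test map satisfies
\[
(|L+D\phi|-K)_+\le(|L|-K)_++\sum_j|D\phi^j|,\qquad|D\phi|^s\le2|L+D\phi|^s+2|L|^s.
\]
Applying $(Y_{q_j})$ to each $\phi^j$, we deduce
\[
\fq(a,L)\ge c-(|L|-K)_+-2Q\theta(1+|L|^s).
\]
Theorem \ref{t:relax}(i) now gives \eqref{e:strong} up to an error $C\theta$, and $\theta$ is arbitrary.

\emph{Step 2: $(Y_q)$ holds for every $q$.} Otherwise, let $q$ be the least integer for which it fails. Taking $\kappa=k$, we find $\phi_k\in\Lip_0(C_1,\cA_q)$ with
\[
\sup_k\|D\phi_k\|_{L^s}<\infty,\qquad\|PD\phi_k\|_{L^1}\to0,\qquad\liminf_k\|D\phi_k\|_{L^1}>0.
\]
Since $\ker P$ has no rank-one matrices, Mikhlin's theorem gives $\|Dv\|_{L^t}\le C_t\|PDv\|_{L^t}$ for compactly supported single valued $v$ and $1<t<s$. So the gradients of the averages of $\phi_k$ tend to $0$ in $L^1$. Hence $q\ge2$, and we may assume that these averages vanish. Tiling $C_1$ with small rescaled copies of $\phi_k$, we may also assume that $|\phi_k|\to0$ uniformly. We extend $\phi_k$ by $q\pt0$.

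Fix $\delta>0$ and let $k$ be large. If $|\phi_k(x)|\ne0$, there is by continuity $r\in(0,1)$ with
\[
r^{-1}\fint_{C_r(x)}|\phi_k|=\delta.
\]
By Besicovitch's theorem, a countable family of these cubes covers $\{|\phi_k|\ne0\}$ with bounded overlap. All of them lie in $C_2$. Call one of them \emph{good} if, on it,
\[
\fint|D\phi_k|^s\le\delta^{-1}\quad\text{and}\quad\fint|PD\phi_k|\le\eps_k:=\|PD\phi_k\|_{L^1}^{1/2}.
\]
The other cubes have total measure at most $C(\delta+\eps_k)$. By H\"older's inequality, the integral of $|D\phi_k|$ over their union is at most $C(\delta+\eps_k)^{1/3}$.

Let $c_0$ be such that $\int_{C_1}|D\tilde h|\le c_0\int_{C_1}|\tilde h|$ for all $q$-tuples $\tilde h$ of polynomials of degree at most $2$. We claim that, for large $k$, every good cube satisfies $\fint|D\phi_k|\le(c_0+1)\delta$.

If not, consider the maps $r^{-1}\phi_k(x+r\,\cdot)$ on $C_1$, for a sequence of offending cubes. A subsequence converges weakly in $W^{1,s}$ to a map $\tilde h$ with $PD\tilde h=0$, $\sum_i\tilde h_i=0$ and $\int|\tilde h|=\delta$. By Lemma \ref{l:poly} the sheets of $\tilde h$ are polynomials, and they are not all equal. So its multiplicities are less than $q$ a.e. Step 1, for $q$-valued maps and $K=0$, bounds the upper limit of the offending averages by $\int|D\tilde h|\le c_0\delta$. This contradiction proves the claim.

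Since $|D\phi_k|=0$ a.e.\ on $\{|\phi_k|=0\}$, we conclude that $\limsup_k\|D\phi_k\|_{L^1}\le C(\delta+\delta^{1/3})$. This is a contradiction for small $\delta$. The lemma follows from Step 1 with $q_0=Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:korn}]
Choose $K_1\ge K_0$ such that $\sup_{C_3}|Dh|\le K_1\fint_{C_3}|Dh|$ for all $Q$-tuples $h$ of polynomials of degree at most $2$. Let $C_*$ be the constant of Lemma \ref{l:stop} for this $K_1$, $s=3/2$ and $\tau=2$. We claim that there is $N$ such that, for every $u$, the hypothesis of that lemma holds with $K=K_1$ and
\[
g=|Du|,\qquad b=N|PDu|+(2C_*)^{-1}|Du|.
\]
The lemma then gives $\|Du\|_{L^2}\le2C_*N\|PDu\|_{L^2}$.

If the claim fails, after rescaling we find maps $u_N$ on $C_3$, with $|Du_N|$ bounded in $L^s$, such that
\[
\fint_{C_3}|Du_N|=1,\qquad\|PDu_N\|_{L^1(C_3)}\to0,\qquad\int_{C_2}(|Du_N|-K_1)_+>\theta_0.
\]
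Let $v_N\weak h$ be given by Lemma \ref{l:centre}. By H\"older's inequality, $|Dv_N|-|Du_N|$ and $|PDv_N|$ tend to $0$ in $L^1$. By semicontinuity, $PDh=0$ and $\fint_{C_3}|Dh|\le1$. So $|Dh|\le K_1$ by Lemma \ref{l:poly}. Lemma \ref{l:strong} then gives $\int_{C_3}(|Dv_N|-K_1)_+\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:quad}(ii)}
By Proposition \ref{p:korn} and Remark \ref{r:dim}, the form
\[
\psi(X):=|PX'|^2-c_Q|X'|^2+\tfrac12c_Q|X|^2
\]
is $Q$-elliptic on $\R^{n\times m}$. To see that it is not polyconvex we follow the argument of \cite{UPB,Ter}.

Let $E_1,\dots,E_4$ be an orthonormal basis of $\ker P\subset\R^{3\times3}$. A $2\times2$ minor $M$ is a quadratic form with zero trace which vanishes at each $a_j\otimes\zeta_j$. Hence $\sum_lM(E_l)=0$. Regard the $E_l$ as elements of $\R^{n\times m}$ by adding zeros. Every minor has mean zero over the eight matrices $\pm E_l$; for odd orders this holds by symmetry. If $\psi$ were polyconvex, its mean over these matrices would be at least $\psi(0)=0$, by Jensen's inequality. But this mean is $-c_Q/2$.\qed

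\begin{remark}\label{r:last}
If a quadratic form $\psi$ is $Q$-semielliptic for all $Q$, then $\psi+\eps|X|^4$ is bounded below and hence polyconvex by \cite{DLY}. Letting $\eps\to0$, $\psi$ is polyconvex. So the cones of $Q$-semielliptic forms decrease to the cone of polyconvex forms. For $m,n\ge3$, Theorem \ref{t:quad} shows that the first inclusion in this chain is strict, and that infinitely many others are. We do not know whether all of them are strict, as they are for general integrands by Theorem \ref{t:strict}.
\end{remark}

\appendix
\section{A stopping time lemma}

The following is a variant of the Calder\'on--Zygmund approximation argument of Caffarelli and Peral \cite{CP}. The level $K$ may depend on the cube, so the higher integrability in Lemma \ref{l:holo} is not required to be uniform.

\begin{lemma}\label{l:stop}
Let $1<s<\tau$. There are $K_0=K_0(m)\ge1$ and $\theta_0=\theta_0(m,\tau)>0$ with the following property. Let $g,b\ge0$ be bounded measurable functions on $\R^m$ with compact support, let $e(S):=\fint_{3S}g$, and let $K_1\ge K_0$. Assume that for every cube $S$ with
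\begin{equation}\label{e:good}
e(S)>0\quad\text{and}\quad\Big(\fint_{3S}b^s\Big)^{1/s}\le e(S)
\end{equation}
there is $K\in[K_0,K_1]$ such that
\begin{equation}\label{e:tail}
\int_{2S}\big(g-Ke(S)\big)_+\le\theta_0K^{1-\tau}e(S)|S|.
\end{equation}
Then $\|g\|_{L^\tau}\le C_*\|b\|_{L^\tau}$, where $C_*$ depends only on $m,s,\tau,K_1$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the uncentred maximal operator over cubes, and $c_m\ge1$ its weak $(1,1)$ constant. Put $K_0:=2\cdot3^mc_m$ and $\theta_0:=2^{-(m+1)\tau-1}c_m^{-1}$. We may assume that $g$ is not a.e.\ zero.

Let $S$ be a cube with $e(S)>0$. Call it \emph{good} if \eqref{e:good} holds, and then take $K$ from \eqref{e:tail}. Otherwise call it \emph{bad} and take $K=K_0$. The \emph{children} of $S$ are its maximal dyadic subcubes $S'$ with $e(S')>2Ke(S)$. They satisfy $3S'\subset2S$ and, by maximality, $e(S')\le2^{m+1}Ke(S)$. They are contained in the set where $\mathcal M\big(1_{2S}(g-Ke(S))_+\big)>Ke(S)$. Therefore
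\begin{equation}\label{e:child}
\sum_{S'}|S'|\le\frac{c_m}{Ke(S)}\int_{2S}\big(g-Ke(S)\big)_+\le\frac{|S|}2.
\end{equation}
Set $\alpha(S):=e(S)^\tau|S|$. By \eqref{e:child} and \eqref{e:tail},
\begin{equation}\label{e:alpha}
\sum_{S'}\alpha(S')\le\tfrac12\alpha(S)\ \text{ if $S$ is good},\qquad\sum_{S'}\alpha(S')\le C\alpha(S)\ \text{ if $S$ is bad}.
\end{equation}

Take a cube $S_0$ containing the support of $g$, and consider $S_0$ together with all its descendants. There are finitely many generations, since $e$ at least doubles at each step and $g$ is bounded. In particular, $\Sigma:=\sum_S\alpha(S)$ is finite.

Let $E_S$ be $S$ minus its children. These sets partition $S_0$ up to a null set, and $|E_S|\ge|S|/2$. By Lebesgue's theorem, $g\le2K_1e(S)$ a.e.\ on $E_S$. Hence $\int g^\tau\le(2K_1)^\tau\Sigma$.

If $S$ is bad, then $e(S)^s\le\mathcal M(b^s)$ on $S$. As $\tau>s$, the maximal theorem gives
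\[
\sum_{S\text{ bad}}\alpha(S)\le2\sum_{S\text{ bad}}\int_{E_S}\mathcal M(b^s)^{\tau/s}\le C\int b^\tau.
\]
Summing \eqref{e:alpha}, we obtain $\Sigma\le\alpha(S_0)+\frac12\Sigma+C\int b^\tau$. Finally, $\alpha(S_0)=|S_0|^{1-\tau}(3^{-m}\|g\|_{L^1})^\tau$ tends to $0$ as $S_0$ increases to $\R^m$.
\end{proof}

\end{document}
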